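\documentclass[12pt]{amsart}
\usepackage{fullpage}
\usepackage{amssymb}
\title{Tight tensors, asymptotic rank and the $G$-stable rank}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\C}{{\mathbb C}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\LS}{K(\!(t)\!)}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\srk}{\operatorname{srk}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\ark}{\widetilde{\operatorname{rk}}}
\newcommand{\aQ}{\widetilde{Q}}
\newcommand{\one}{\mathbf 1}
\newcommand{\unit}[1]{\langle #1\rangle}
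\newcommand{\dg}{\trianglelefteq}

\begin{document}

\begin{abstract}
We show that every tensor of order three can be simulated by a tight tensor, with a constant factor loss per copy in dimension and in $G$-stable rank. It follows that Strassen's asymptotic rank conjecture for tight tensors is equivalent to its extension to all tensors. We then consider tensors that are tight over an abelian group with torsion. If the torsion is prime to the characteristic, their values on the asymptotic spectrum are determined by the values of tight tensors, and their asymptotic $G$-stable rank is attained by the subrank of blow-ups. This applies to the general complex $3\times3\times3$ tensor.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Asymptotic ranks of tensors}
All tensors in this paper have order $3$, and the base field $K$ is algebraically closed. We follow the notation of Derksen \cite{Der}. Basis tensors are written as $[a,b,c]$, the direct sum as $\boxplus$, the Kronecker product as $\boxtimes$, and the rank, slice rank and $G$-stable rank as $\rk$, $\srk$ and $\rk^G$. The unit tensor is $\unit r=\sum_{i=1}^r[i,i,i]$.

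We write $v\leq u$ if $v=(g_1\otimes g_2\otimes g_3)u$ for linear maps $g_i$. We write $v\dg u$, and call $v$ a \emph{degeneration} of $u$, if $v=\lim_{t\to0}(g_1(t)\otimes g_2(t)\otimes g_3(t))u$ for matrices $g_i(t)$ over $\LS$. The \emph{subrank} $Q(v)$ is the largest $r$ with $\unit r\leq v$. The asymptotic rank and subrank are
$$
\ark(v)=\lim_{N\to\infty}\rk(v^{\boxtimes N})^{1/N},\qquad
\aQ(v)=\lim_{N\to\infty}Q(v^{\boxtimes N})^{1/N}.
$$
We define $\ark^G(v)$ from $\rk^G$ in the same way, whenever the limit exists.

Two basic questions ask whether the easy bounds on these numbers are sharp.
\begin{enumerate}
\item[(A)] Is $\ark(v)\leq n$ for all $v\in K^{n\times n\times n}$?
\item[(B)] Is $\aQ(v)=\ark^G(v)$ for all $v$?
\end{enumerate}
Question (A) is \cite[Problem 15.5]{BCS}, and a positive answer is known as the \emph{extended asymptotic rank conjecture}. Question (B) asks whether the inequality $Q\leq\rk^G$, which gives the cap set bounds of \cite{Der}, always has the correct exponential growth.

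\subsection{Tight tensors}
\begin{definition}
Let $\Gamma$ be an abelian group. A tensor $v$ is \emph{$\Gamma$-tight} if, for some bases indexed by sets $I_1,I_2,I_3$, there are injective maps $\alpha_i:I_i\to\Gamma$ with $\alpha_1(a)+\alpha_2(b)+\alpha_3(c)=0$ for all $(a,b,c)\in\supp(v)$. It is \emph{tight} if it is $\Z$-tight or, equivalently, $\Z^k$-tight for some $k$.
\end{definition}

Strassen \cite{Str91} gave a positive answer to (B) for tight tensors. His conjecture on (A) also concerns only this class. Recall that a tensor is \emph{concise} if each of its three families of slices is linearly independent.

\begin{conjecture}[Strassen \cite{Str94}, see also \cite{CGLVW}]\label{conj}
A concise tight tensor in $K^{n\times n\times n}$ has asymptotic rank $n$.
\end{conjecture}

Tight tensors are rare: they depend on $O(n^2)$ parameters in a space of dimension $n^3$. Conner, Gesmundo, Landsberg, Ventura and Wang \cite{CGLVW} study the conjecture for the increasingly large classes of tight, oblique, free and arbitrary tensors. Kaski and Micha{\l}ek \cite{KM} construct universal sequences of tensors for the tight and the extended versions. Our first result shows that all these versions are the same problem.

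\begin{theorem}\label{theo:cover}
For every $v\in K^{n\times n\times n}$ and every integer $L\geq n$ there is a tight tensor $u\in K^{5nL\times5nL\times5nL}$ such that
$$
\unit L\boxtimes v\dg u\qquad\mbox{and}\qquad L\rk^G(v)\leq\rk^G(u)\leq5L\rk^G(v).
$$
\end{theorem}

Let $\sigma$ be the supremum of $\log_n\ark(v)$ over all $n\geq2$ and all nonzero $v\in K^{n\times n\times n}$. Let $\sigma_{\rm tight}$ be the same supremum over tight tensors.

\begin{theorem}\label{theo:arc}
We have $\sigma_{\rm tight}\leq\sigma\leq2\sigma_{\rm tight}-1$. Conjecture~\ref{conj} is equivalent to the extended asymptotic rank conjecture.
\end{theorem}

Over $\C$, the construction also expresses $\ark^G(v)$, for every $v$, in terms of asymptotic subranks of tight tensors (Corollary~\ref{cor:above}).

\subsection{Gradings with torsion}
For Question (B) one needs degenerations in the opposite direction, from a given tensor to a tight one. We construct these for the following class.

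\begin{definition}
A tensor is \emph{quasi-tight} if it is $\Gamma$-tight for an abelian group $\Gamma$ that has no element of order $p$ when $K$ has characteristic $p>0$. In characteristic $0$ there is no condition on $\Gamma$.
\end{definition}

Examples are the addition tables of finite abelian groups of order invertible in $K$, with arbitrary coefficients. The general tensor in $\C^{3\times3\times3}$ is quasi-tight but not tight.

A \emph{spectral point} is a nonnegative function $F$ on tensors that is monotone for $\leq$, additive for $\boxplus$, multiplicative for $\boxtimes$, and has $F(\unit1)=1$. Let
$$
p_q=\sum_{i+j+k=q-1}[i,j,k]\in K^{q\times q\times q},
$$
where $i,j,k\geq0$. This is the multiplication tensor of $K[z]/(z^q)$, and it is tight.

\begin{theorem}\label{theo:spectral}
For every quasi-tight tensor $v$ there are an integer $\rho$ and explicit tight tensors $v_1,v_2,\dots$ such that every spectral point $F$ satisfies
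$$
F(v)=\lim_{q\to\infty}\frac{F(v_q)}{F(p_q)^\rho}.
$$
\end{theorem}

The non-commutative rank of a tuple of matrices can be computed by taking Kronecker products with $r\times r$ matrices and dividing the rank by $r$. We do the same with the subrank.

\begin{definition}
The \emph{blow-up subrank} $Q^\sharp(v)$ is the supremum of $Q(v\boxtimes w)/r$ over all $r\geq1$ and all $w\in K^{r\times r\times r}$. We put $\aQ^\sharp(v)=\lim_NQ^\sharp(v^{\boxtimes N})^{1/N}$.
\end{definition}

We always have $Q\leq Q^\sharp\leq\rk^G$ (Lemma~\ref{lem:blowup}). For a nonempty set $S\subseteq I_1\times I_2\times I_3$, define
$$
\eta(S)=\max_P\min_{i=1,2,3}2^{H(P_i)}.
$$
Here $P$ runs over the probability distributions on $S$, the $P_i$ are its marginals, and $H$ is the entropy in bits.

\begin{theorem}\label{theo:blowup}
Let $v\neq0$ be quasi-tight, with support $S$ in the corresponding bases. Then
$$
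\aQ^\sharp(v)=\ark^G(v)=\eta(S).
$$
If Conjecture~\ref{conj} holds, then $\aQ(v)$ has this value too.
\end{theorem}

The cap set tensor shows that the condition on the characteristic is needed.

We do not settle either (A) or (B). The theorems above are unconditional, except for the last sentence of Theorem~\ref{theo:blowup}. Conjecture~\ref{conj} may well be false, since it is incompatible with the set cover conjecture \cite{BK,Pratt}.

\subsection{Related work}
Using an auxiliary tensor and accounting for it through the asymptotic spectrum is an idea from earlier work. In particular, the proof of $\omega\leq 9/4$ in \cite{OAI} uses auxiliary unit tensors in a Fourier basis, as well as polynomial multiplication. Our passage from a $\Z/m$-grading to a $\Z$-grading is modeled on twisted loop algebras \cite[Chapter 8]{Kac}.

The closest precedent for Theorem~\ref{theo:spectral} that we know is due to Alman, Li and Pratt \cite{ALP}. They show that the support functionals with a vanishing weight are determined, as spectral points, by their values on matrix multiplication tensors. Their result covers all tensors and special spectral points, whereas ours covers all spectral points and special tensors. See \cite{VZ} for other recent results on the structure of the spectrum.

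\section{Preliminaries}

\subsection{The asymptotic spectrum}
Degeneration is transitive and compatible with $\boxtimes$ (see \cite[Chapter 15]{BCS}). We use two theorems of Strassen.

\begin{theorem}[\cite{Str88}]\label{theo:duality}
Spectral points are monotone under degeneration. For every tensor $v$ we have $\ark(v)=\max_FF(v)$ and $\aQ(v)=\min_FF(v)$, where $F$ runs over all spectral points.
\end{theorem}

Thus $\ark$ and $\aQ$ are monotone under degeneration, and $\ark(\unit L\boxtimes v)=L\,\ark(v)$.

\begin{theorem}[\cite{Str91}, see also \cite{CVZ}]\label{theo:Strassen}
If $v\neq0$ is tight, with support $S$ in the corresponding bases, then $\aQ(v)=\eta(S)$.
\end{theorem}

Let $\theta=(\theta_1,\theta_2,\theta_3)$ be a probability vector, and put $\zeta^\theta(S)=\max_P2^{\sum_i\theta_iH(P_i)}$. Strassen's \emph{upper support functional} $\zeta^\theta(v)$ is the minimum of $\zeta^\theta(\supp(v))$ over all choices of bases. Subadditivity of entropy gives $\zeta^\theta(S^N)\leq\zeta^\theta(S)^N$.

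\subsection{The $G$-stable rank}
We recall some facts from \cite{Der}. For fixed bases, let $\rk^T(v)$ be the minimum of $\sum_{i,a}x(i,a)$ subject to $x(i,a)\geq0$ and
$$
x(1,a)+x(2,b)+x(3,c)\geq1\qquad\mbox{for all }(a,b,c)\in\supp(v).
$$
Then $\rk^G(v)$ is the minimum of $\rk^T(v)$ over all bases. It is additive for $\boxplus$, and $\frac23\srk\leq\rk^G\leq\srk$. Its sublevel sets are Zariski closed, so it is monotone under degeneration. Since $\rk^G(\unit r)=r$, we get $Q\leq\rk^G$.

\begin{lemma}\label{lem:upper}
If $v\neq0$ has support $S$, then $\rk^G(v^{\boxtimes N})\leq N^{O(1)}\eta(S)^N$ as $N\to\infty$. In particular, $\ark^G(v)=\aQ(v)$ for tight $v$.
\end{lemma}
\begin{proof}
Put $x(i,a)=1$ if the empirical distribution of $a\in I_i^N$ has entropy at most $\log_2\eta(S)$, and $x(i,a)=0$ otherwise. The empirical distribution of an element of $S^N$ has a marginal of at most this entropy, so $x$ is feasible. There are at most $(N+1)^{|I_i|}$ empirical distributions on $I_i$, and one of entropy $H$ is shared by at most $2^{NH}$ sequences. This proves the bound. The last claim follows from Theorem~\ref{theo:Strassen} and $Q\leq\rk^G$.
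\end{proof}

\begin{lemma}\label{lem:blowup}
We have $Q(v)\leq Q^\sharp(v)\leq\rk^G(v)$. The limit defining $\aQ^\sharp(v)$ exists, and
\begin{equation}\label{eq:sup}
\aQ^\sharp(v)=\sup_{N,r\geq1}\ \sup_{w\in K^{r\times r\times r}}\Big(\frac{\aQ(v^{\boxtimes N}\boxtimes w)}{r}\Big)^{1/N}.
\end{equation}
In particular, $\aQ^\sharp$ is monotone under degeneration.
\end{lemma}
\begin{proof}
Taking $w=\unit1$ gives the first inequality. If $x$ is feasible for $v$, then $x'(i,(a,j))=x(i,a)$ is feasible for $v\boxtimes w$. Hence $Q(v\boxtimes w)\leq\rk^G(v\boxtimes w)\leq r\rk^G(v)$.

The function $Q^\sharp$ is supermultiplicative. By Fekete's lemma the limit exists and equals $\sup_NQ^\sharp(v^{\boxtimes N})^{1/N}$. Since $Q\leq\aQ$, this gives ``$\leq$'' in (\ref{eq:sup}). For the converse, take $M$-th roots in
$$
Q^\sharp(v^{\boxtimes NM})\geq Q\big((v^{\boxtimes N}\boxtimes w)^{\boxtimes M}\big)/r^M
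$$
and let $M\to\infty$.
\end{proof}

\section{Tight covers of arbitrary tensors}

\subsection{The construction}
Let $v=\sum v_{abc}[a,b,c]$ with $0\leq a,b,c<n$, and let $L\geq n$. We take $2L-1$ copies of $v$ and move each entry between the copies, by an amount depending on its position. Writing $s=s(a,b,c)=a+b-c$, define
\begin{equation}\label{eq:cover}
u=\sum_{k=0}^{2L-2}\ \sum_{a,b,c}v_{abc}\,[(a,k+s),\,(b,k-s),\,(c,k)].
\end{equation}
We call $u$ the \emph{cover} of $v$ for the given bases and the given $L$. As $-(n-1)\leq s\leq2n-2$, each of $k+s$, $k-s$ and $k$ takes at most $5L$ values. So we may view $u$ as a tensor in $K^{5nL\times5nL\times5nL}$.

\begin{lemma}\label{lem:tight}
The cover $u$ is tight.
\end{lemma}
\begin{proof}
The maps
$$
\alpha_1(a,x)=a+nx,\qquad\alpha_2(b,y)=b+(n+1)y,\qquad\alpha_3(c,k)=-c-(2n+1)k
$$
are injective because $0\leq a,b,c<n$. On a term of (\ref{eq:cover}) their sum is
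$$
a+b-c+n(k+s)+(n+1)(k-s)-(2n+1)k=a+b-c-s=0.\qedhere
$$
\end{proof}

The next lemma undoes the shifts by a degeneration, at the cost of about half of the copies.

\begin{lemma}\label{lem:undo}
We have $\unit L\boxtimes v\dg u$.
\end{lemma}
\begin{proof}
Let $\tau=1+t\in\LS$. The powers of $\tau$ are distinct, so the Vandermonde matrix $(\tau^{hk})_{0\leq h,k\leq2L-2}$ has an inverse $(W_{kl})$ over $\LS$. Define
$$
g_1[(a,x)]=\sum_{i=0}^{L-1}\tau^{xi}[(a,i)],\qquad
g_2[(b,y)]=\sum_{j=0}^{L-1}\tau^{yj}[(b,j)],\qquad
g_3[(c,k)]=\sum_{l=0}^{2L-2}W_{kl}[(c,l)].
$$
The coefficient of $[(a,i),(b,j),(c,l)]$ in $(g_1\otimes g_2\otimes g_3)u$ is
$$
v_{abc}\sum_{k=0}^{2L-2}\tau^{(k+s)i+(k-s)j}W_{kl}=v_{abc}\,\tau^{s(i-j)}\,\delta_{i+j,l}.
$$
It has no pole at $t=0$, and its limit is $v_{abc}\delta_{i+j,l}$. Hence $v\boxtimes\mu_L\dg u$, where $\mu_L=\sum_{0\leq i,j<L}[i,j,i+j]$.

Now scale the basis vectors $[i],[j],[l]$ in the three factors of $\mu_L$ by $t^{2i^2}$, $t^{2j^2}$ and $t^{-l^2}$. The term $[i,j,i+j]$ is multiplied by $t^{(i-j)^2}$, so $\unit L\dg\mu_L$.
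\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:cover}]
Choose bases with $\rk^T(v)=\rk^G(v)$, and let $u$ be the cover. By the two lemmas, $u$ is tight and $\unit L\boxtimes v\dg u$. Monotonicity and additivity give $L\rk^G(v)\leq\rk^G(u)$. If $x$ is an optimal solution of the linear program for $v$, then $x'(i,(a,j))=x(i,a)$ is feasible for $u$. Its value is at most $5L\rk^G(v)$.
\end{proof}

\subsection{The asymptotic rank conjecture}
Kronecker products of tight tensors are tight, as one sees by using weights in $\Z^2$. The same holds for direct sums: add a second coordinate to the weights, equal to $0,0,0$ on the three factors of the first summand and to $1,1,-2$ on those of the second.

\begin{proof}[Proof of Theorem~\ref{theo:arc}]
Clearly $1\leq\sigma_{\rm tight}\leq\sigma\leq2$. Let $v\in K^{n\times n\times n}$, and apply Theorem~\ref{theo:cover} to $v^{\boxtimes N}$ with $L=n^N$. This gives
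$$
n^N\,\ark(v)^N\leq\ark(u)\leq(5n^{2N})^{\sigma_{\rm tight}}.
$$
Taking $N$-th roots and letting $N\to\infty$, we get $\sigma\leq2\sigma_{\rm tight}-1$.

A concise tensor in $K^{n\times n\times n}$ has asymptotic rank at least $n$, by flattening. So the extended conjecture implies Conjecture~\ref{conj}.

Conversely, assume Conjecture~\ref{conj}, and let $w\in K^{n\times n\times n}$ be tight and nonzero. Delete the basis vectors that do not occur in its support. Two indices of an element of a tight support determine the third, so the remaining slices in each direction have disjoint nonempty supports. Thus $w$ is now concise, of some format $n_1\times n_2\times n_3$.

The direct sum of $w$ and its two cyclic permutations is tight and concise, and its three dimensions equal $n_1+n_2+n_3$. Hence $\ark(w)\leq3n$. Applying this to $w^{\boxtimes N}$ and letting $N\to\infty$ gives $\ark(w)\leq n$. So $\sigma_{\rm tight}=1$, and therefore $\sigma=1$.
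\end{proof}

\subsection{Support functionals and the asymptotic $G$-stable rank}
Fix $\theta$ and $v\neq0$, and choose bases in which $S=\supp(v)$ attains $\zeta^\theta(v)$. Let $u$ be a cover of $v^{\boxtimes N}$ for the product bases. Forgetting the second component of each index maps $\supp(u)$ into $S^N$. This lowers each marginal entropy by at most $\log_2(5L)$. Therefore
\begin{equation}\label{eq:zeta}
\zeta^\theta(\supp(u))\leq5L\,\zeta^\theta(v)^N.
\end{equation}

\begin{corollary}
If a spectral point $F$ satisfies $F\leq\zeta^\theta$ on tight tensors, then it does so on all tensors.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:undo} and (\ref{eq:zeta}), $LF(v)^N\leq F(u)\leq5L\,\zeta^\theta(v)^N$. Let $N\to\infty$.
\end{proof}

Over $\C$, the asymptotic slice rank exists and is the minimum of the quantum functionals \cite{CVZ}. These functionals coincide with the $\zeta^\theta$ by \cite[Theorem I.1]{SDW}. Hence $\ark^G(v)=\min_\theta\zeta^\theta(v)$ for every complex tensor.

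\begin{corollary}\label{cor:above}
For every nonzero complex tensor $v$,
$$
\ark^G(v)=\inf\Big\{\big(\aQ(u)/L\big)^{1/N}\ \Big|\ N,L\geq1,\ u\mbox{ tight},\ \unit L\boxtimes v^{\boxtimes N}\dg u\Big\}.
$$
\end{corollary}
\begin{proof}
For any such $u$, Lemma~\ref{lem:upper} gives $\aQ(u)=\ark^G(u)\geq L\,\ark^G(v)^N$. For the converse, choose $\theta$ with $\zeta^\theta(v)=\ark^G(v)$, and take the covers in (\ref{eq:zeta}). They satisfy
$$
\aQ(u)=\eta(\supp(u))\leq\zeta^\theta(\supp(u))\leq5L\,\ark^G(v)^N.\qedhere
$$
\end{proof}

\section{Quasi-tight tensors}

\subsection{Carries}
Let $v$ be quasi-tight. We may assume that $\Gamma$ is finitely generated. Then it embeds in $\Z^e\times(\Z/m_0)^f$ for some $m_0$ that is invertible in $K$. Choose a large multiple $m$ of $m_0$ that is also invertible in $K$. Reduce $\Z^e$ modulo $m$ and embed $\Z/m_0$ in $\Z/m$. The maps $\alpha_i$ remain injective.

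So we may assume that $I_1,I_2,I_3\subseteq\{0,\dots,m-1\}^\rho$ and that
$$
a+b+c=m\kappa,\qquad\kappa=\kappa(a,b,c)\in\{0,1,2\}^\rho
$$
for all $(a,b,c)\in\supp(v)$. We call $\kappa$ the \emph{carry}. If it were constant, $v$ would be tight. We will store the carry in an auxiliary tensor.

From now on we view tensors as trilinear forms and use multi-index notation, with $\one=(1,\dots,1)$. Let $M$ be a finite dimensional $K[z_1,\dots,z_\rho]$-module on which each $z_l$ is nilpotent. A trilinear form $w$ on $M$ is \emph{balanced} if
$$
w(z_lf,g,h)=w(f,z_lg,h)=w(f,g,z_lh)
$$
for all $l$ and all $f,g,h\in M$. For such $w$ we define a form $v*w$ on $M^{I_1}\times M^{I_2}\times M^{I_3}$ by
$$
(v*w)(f,g,h)=\sum_{(a,b,c)\in\supp(v)}v_{abc}\,w(z^\kappa f_a,g_b,h_c).
$$
Without the factor $z^\kappa$, this would be $v\boxtimes w$.

\begin{proposition}\label{prop:carry}
If $w$ is balanced, then $v*w\dg v\boxtimes w$.
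\end{proposition}
\begin{proof}
The binomial series $(1+X)^{1/m}$ has coefficients in $\Z[1/m]$, so it is defined over $K$. Since $z_l$ is nilpotent,
\begin{equation}\label{eq:root}
y_l=t\,(1+t^{-m}z_l)^{1/m}
\end{equation}
acts on $\LS\otimes M$ as a polynomial in $z_l$, and $y_l^m=t^m+z_l$. In $v\boxtimes w$, substitute $y^af_a$, $y^bg_b$ and $y^ch_c$ for $f_a$, $g_b$ and $h_c$. Because $w$ is balanced and $a+b+c=m\kappa$, the result is
$$
\sum v_{abc}\,w\Big(\prod_l(t^m+z_l)^{\kappa_l}f_a,\ g_b,\ h_c\Big).
$$
This is a polynomial in $t$ whose constant term is $v*w$.
\end{proof}

\subsection{The values of spectral points}
Let $R=K[z_1,\dots,z_\rho]/(z_1^q,\dots,z_\rho^q)$, and let $\lambda:R\to K$ be the coefficient of $z^{(q-1)\one}$. The form $\lambda(fgh)$ is balanced and equals $p_q^{\boxtimes\rho}$. Define
$$
v_q=v*p_q^{\boxtimes\rho}=\sum_{a,b,c}v_{abc}\sum_{i+j+k+\kappa=(q-1)\one}[(a,i),(b,j),(c,k)].
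$$
The map $(a,i)\mapsto a+mi\in\Z^\rho$ is injective. On the support of $v_q$, its three values add up to the constant $m(q-1)\one$. So $v_q$ is tight.

\begin{example}\label{ex:hesse}
Let $v=\sum_{x,d\in\Z/3}c_d\,[x,x+d,x+2d]$ with $c_0,c_1,c_2\in K$, in characteristic different from $3$. Here $m=3$ and $\rho=1$. After relabeling $(a,i)$ as $a+3i$, we get
$$
v_q=\sum_{i+j+k=3q-3}c_{j-i}\,[i,j,k],
$$
where the subscript of $c$ is read modulo $3$.
\end{example}

Proposition~\ref{prop:carry} can be reversed up to a small loss.

\begin{lemma}\label{lem:reverse}
For $q\geq3$ we have $v\boxtimes p_{mq-3m+3}^{\boxtimes\rho}\dg\unit{m^\rho}\boxtimes v_q$. Also, $p_{kq}\dg\unit k\boxtimes p_q$ for all $q\geq1$ and all positive integers $k$ that are invertible in $K$.
\end{lemma}
\begin{proof}
Let $R_t=\LS\otimes R$ and
$$
A_t=R_t[x_1,\dots,x_\rho]/(x_1^m-z_1-t^m,\dots,x_\rho^m-z_\rho-t^m).
$$
With $y_l$ as in (\ref{eq:root}), we have $x_l^m-z_l-t^m=\prod_{\xi^m=1}(x_l-\xi y_l)$. The differences of these roots are units. By the Chinese remainder theorem, evaluation at the roots gives an isomorphism of $R_t$-algebras $(e_\xi)_\xi:A_t\to R_t^{m^\rho}$.

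The monomials $x^\beta$ with $\beta\in\{0,\dots,m-1\}^\rho$ form an $R_t$-basis of $A_t$. Let $\pi:A_t\to R_t$ be the coefficient of $x^{(m-1)\one}$. Since $\pi$ is $R_t$-linear, $\pi=\sum_\xi r_\xi e_\xi$ for some $r_\xi\in R_t$. Therefore
$$
\sum_{a,b,c}v_{abc}\,\lambda\big(z^\kappa\pi(f_ag_bh_c)\big)
=\sum_\xi\sum_{a,b,c}v_{abc}\,\lambda\big(z^\kappa\,r_\xi e_\xi(f_a)\,e_\xi(g_b)\,e_\xi(h_c)\big).
$$
The right side is obtained from $\unit{m^\rho}\boxtimes v_q$ by linear substitutions over $\LS$.

In the basis $z^ix^\beta$, the coefficients of the left side are polynomials in $t$. At $t=0$ the algebra becomes $K[x_1,\dots,x_\rho]/(x_1^{mq},\dots,x_\rho^{mq})$, with $z_l=x_l^m$. So $\unit{m^\rho}\boxtimes v_q$ degenerates to the form
\begin{equation}\label{eq:limit}
\sum_{a,b,c}v_{abc}\,\lambda'(x^{a+b+c}f_ag_bh_c),
\end{equation}
where $\lambda'$ is the coefficient of $x^{(mq-1)\one}$. Replace $f_a$ by $x^{(m-1)\one-a}f_a$, and do the same for $g_b$ and $h_c$. This turns every $x^{a+b+c}$ into $x^{3(m-1)\one}$, which gives the first claim. The second claim is (\ref{eq:limit}) for $v=[0,0,0]$, $\rho=1$ and $m=k$.
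\end{proof}

\begin{proof}[Proof of Theorem~\ref{theo:spectral}]
Put $\varphi(q)=F(p_q)$. Multiplying one argument by $z$ shows that $p_{q-1}\leq p_q$, so $\varphi$ is nondecreasing. If $2L-1\leq q$, then $\unit L\dg\mu_L\leq p_q$. Hence $\varphi(q)\geq q/2$.

Fix $q_0$. For every $q$ there is an integer $k$, invertible in $K$, with $q/q_0\leq k\leq q/q_0+2$. By Lemma~\ref{lem:reverse}, $\varphi(q)\leq\varphi(kq_0)\leq k\varphi(q_0)$. Thus $\limsup\varphi(q)/q\leq\varphi(q_0)/q_0$ for all $q_0$. It follows that $\varphi(q)/q$ converges to a positive limit.

Proposition~\ref{prop:carry} and Lemma~\ref{lem:reverse} give
$$
F(v)\Big(\frac{\varphi(mq-3m+3)}{m\,\varphi(q)}\Big)^\rho\leq\frac{F(v_q)}{\varphi(q)^\rho}\leq F(v).
$$
The fraction in parentheses tends to $1$.
\end{proof}

\subsection{The blow-up subrank}
The tensor $p_q$ is too large to prove Theorem~\ref{theo:blowup}, because its dimension exceeds its asymptotic subrank by a constant factor. We use a subquotient of a polynomial ring that lies in a thin range of degrees instead.

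\begin{proof}[Proof of Theorem~\ref{theo:blowup}]
By Lemmas~\ref{lem:upper} and~\ref{lem:blowup}, the displayed equalities follow once we show that $\aQ^\sharp(v)\geq\eta(S)$. Fix a rational probability distribution $P$ on $S$, and put $H_0=\min_iH(P_i)$. By continuity, it suffices to prove that $\aQ^\sharp(v)\geq2^{H_0}$.

Fix an odd integer $L=2\ell+1\geq3$. For $N\geq1$, let $D=\rho N$. The tensor $v^{\boxtimes N}$ is quasi-tight, with carries in $\{0,1,2\}^D$.

\medskip\noindent\emph{Step 1: the auxiliary tensor.}
Let $J\subseteq K[z_1,\dots,z_D]$ be the ideal generated by the $z^\alpha$ with $\alpha\in\{0,\dots,L+1\}^D$ and $|\alpha|\geq\ell D$. Let $J'$ be the span of the monomials in $J$ of degree greater than $(\ell+2)D$, and put $M=J/J'$.

For $f,g,h\in J$, let $w(f,g,h)$ be the coefficient of $z^{(3\ell+2)\one}$ in $fgh$. If one argument lies in $J'$, then every term of $fgh$ has degree greater than $(3\ell+2)D$. So $w$ is a well-defined balanced form on $M$.

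Let $r=\dim M$. The monomials $z^\gamma\in J\setminus J'$ form a basis of $M$. Each is divisible by a generator $z^\alpha$, so
$$
\sum_l\max(\gamma_l-L-1,0)\leq|\gamma|-|\alpha|\leq2D.
$$
For $0<x<1$ it follows that
$$
r\leq x^{-2D}\Big(\sum_{j\geq0}x^{\max(j-L-1,0)}\Big)^D=x^{-2D}\Big(L+2+\frac{x}{1-x}\Big)^D.
$$
Taking $x=1-L^{-1/2}$, we get
\begin{equation}\label{eq:size}
r\leq(C_LL)^D,\qquad\mbox{where }C_L=\frac{1+2L^{-1}+L^{-1/2}}{(1-L^{-1/2})^2}.
\end{equation}
Note that $C_L\to1$ as $L\to\infty$.

\medskip\noindent\emph{Step 2: a tight degeneration.}
Let $u=v^{\boxtimes N}*w$. By Proposition~\ref{prop:carry}, $u\dg v^{\boxtimes N}\boxtimes w$. Its support consists of all $((a,i),(b,j),(c,k))$ such that $(a,b,c)\in S^N$, the monomials $z^i,z^j,z^k$ lie in $J\setminus J'$, and
\begin{equation}\label{eq:support}
i+j+k+\kappa(a,b,c)=(3\ell+2)\one.
\end{equation}
As before, the map $(a,i)\mapsto a+mi$ shows that $u$ is tight.

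\medskip\noindent\emph{Step 3: a distribution on the support.}
Let $X$ be uniform on $\{0,\dots,L-1\}$, let $Y$ be the remainder of $X+\ell$ modulo $L$, and let $Z=3\ell-X-Y$. We have $Z=2\ell-2X$ for $X\leq\ell$, and $Z=4\ell+1-2X$ for $X>\ell$. So $Y$ and $Z$ are also uniform on $\{0,\dots,L-1\}$.

Take $\rho$ independent copies of this triple and collect them in vectors $\mathbf X,\mathbf Y,\mathbf Z$. Independently, draw $(A,B,C)\in S$ according to $P$. Let $P'$ be the distribution of
$$
\big((A,\mathbf X),\ (B,\mathbf Y),\ (C,\mathbf Z')\big),\qquad\mathbf Z'=\mathbf Z+2\cdot\one-\kappa(A,B,C).
$$
Given $(A,B,C)$, each of $\mathbf X,\mathbf Y,\mathbf Z'$ is uniform on $L^\rho$ values. Conditioning does not increase entropy, so all three marginals of $P'$ have entropy at least $H_0+\rho\log_2L$.

Let $N$ be a multiple of the denominators of $P'$, and let $\Omega$ be the set of sequences of length $N$ with empirical distribution $P'$. Write an element of $\Omega$ as $((a,i),(b,j),(c,k))$. It satisfies (\ref{eq:support}), and $i,j,k\in\{0,\dots,L+1\}^D$. Moreover,
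$$
|i|=|j|=\ell D,\qquad\ell D\leq|k|\leq(\ell+2)D.
$$
Hence $z^i,z^j,z^k\in J\setminus J'$, and $\Omega\subseteq\supp(u)$.

The uniform distribution on $\Omega$ is invariant under permutations of the $N$ positions. So its $i$-th marginal is uniform on the $2^{NH(P'_i)-o(N)}$ sequences with empirical distribution $P'_i$. Theorem~\ref{theo:Strassen} now gives
$$
\aQ(v^{\boxtimes N}\boxtimes w)\geq\aQ(u)\geq2^{NH_0-o(N)}L^D.
$$
Combining this with (\ref{eq:sup}) and (\ref{eq:size}), and letting $N\to\infty$, we get $\aQ^\sharp(v)\geq2^{H_0}C_L^{-\rho}$. Letting $L\to\infty$ gives $\aQ^\sharp(v)\geq2^{H_0}$.

\medskip\noindent\emph{Step 4: removing the auxiliary tensor.}
Assume Conjecture~\ref{conj}. By Theorems~\ref{theo:arc} and~\ref{theo:duality}, $F(w)\leq r$ for every spectral point $F$ and every $w\in K^{r\times r\times r}$. Choose $F$ with $F(v)=\aQ(v)$. Then
$$
\aQ(v^{\boxtimes N}\boxtimes w)\leq F(v)^NF(w)\leq\aQ(v)^N\,r.
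$$
By (\ref{eq:sup}), $\aQ^\sharp(v)=\aQ(v)$. This last step applies to any tensor $v$.
\end{proof}

\section{Applications to $3\times3\times3$ tensors and the Cap Set Problem}

\subsection{Semi-stable tensors of format $3\times3\times3$}
Let $K=\C$. The tensors of Example~\ref{ex:hesse} form a Cartan subspace for the action of $\SL_3\times\SL_3\times\SL_3$ on $\C^{3\times3\times3}$. In particular, every orbit closure meets this subspace (see \cite{Vin,Nur}).

\begin{corollary}\label{cor:333}
If $v\in\C^{3\times3\times3}$ is semi-stable for $\SL_3\times\SL_3\times\SL_3$, then $\aQ^\sharp(v)=3$. If Conjecture~\ref{conj} holds, then $\aQ(v)=\ark(v)=3$.
\end{corollary}
\begin{proof}
Let $v_0$ be a point of the Cartan subspace in the orbit closure of $v$. Since $v$ is semi-stable, $v_0$ has a coefficient $c_d\neq0$. The uniform distribution on the three triples $(x,x+d,x+2d)$ has uniform marginals, so $\eta(\supp(v_0))=3$. Theorem~\ref{theo:blowup} and Lemma~\ref{lem:blowup} give $3=\aQ^\sharp(v_0)\leq\aQ^\sharp(v)\leq3$.

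Under the conjecture, Step~4 above gives $\aQ(v)=3$, and Theorem~\ref{theo:arc} gives $\ark(v)\leq3$.
\end{proof}

So a single semi-stable $3\times3\times3$ tensor with $\aQ(v)<3$ would disprove Strassen's conjecture on asymptotic \emph{rank}.

\subsection{The role of the characteristic}
The cap set tensor $\sum_{a+b+c=0}[a,b,c]$, with $a,b,c\in\Z/3$, is $\Z/3$-tight and has $\eta(S)=3$. In characteristic $3$, the $G$-stable rank of its $N$-th power is $O(2.756^N)$ (see \cite{EG,Der}). So Theorem~\ref{theo:blowup} fails without the condition on the characteristic. The proof breaks down in (\ref{eq:root}), where we take an $m$-th root.

To bound cap sets, or tri-colored sum-free sets in $\Gamma^N$, one is free to choose the field and to put any nonzero coefficients on the addition table of $\Gamma$. One could also replace $\rk^G$ by a smaller upper bound for the subrank. In characteristic prime to $|\Gamma|$, a large class of such attempts gives no exponential saving.

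\begin{corollary}
Let $f$ be a function on tensors that is monotone for $\leq$, with $f(\unit r)\geq r$ and $f(v\boxtimes w)\leq rf(v)$ for all $r$, $v$ and $w\in K^{r\times r\times r}$. Let $\Gamma$ be a finite abelian group whose order is invertible in $K$. If $v$ has support $\{(a,b,c)\in\Gamma^3\mid a+b+c=0\}$, then $f(v^{\boxtimes N})\geq|\Gamma|^{N-o(N)}$.
\end{corollary}
\begin{proof}
The hypotheses give $f\geq Q^\sharp$. The uniform distribution on the support shows that $\eta(S)=|\Gamma|$. Now apply Theorem~\ref{theo:blowup}.
\end{proof}

\section{Conclusion and further directions}
Question (A) for arbitrary tensors reduces to Question (A) for tight tensors. The reduction is quantitative: if some tensor has exponent $1+\delta$, then $\sigma_{\rm tight}\geq1+\delta/2$. We do not know whether $\sigma=\sigma_{\rm tight}$.

For Question (B) our answer is partial in two ways. We reach the asymptotic $G$-stable rank only for quasi-tight tensors and for tensors that degenerate to one with the same asymptotic $G$-stable rank. We also need an auxiliary tensor, which we can remove only under Conjecture~\ref{conj}. The next problems are to decide whether $\aQ^\sharp=\ark^G$ for all tensors, and to compute the asymptotic subrank of the general $3\times3\times3$ tensor unconditionally.

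\begin{thebibliography}{99}
\bibitem{ALP} J.~Alman, B.~Li and K.~Pratt, \emph{The edge of the asymptotic spectrum of tensors}, arXiv:2604.01386.
\bibitem{BK} A.~Bj\"orklund and P.~Kaski, \emph{The asymptotic rank conjecture and the set cover conjecture are not both true}, STOC 2024.
\bibitem{BCS} P.~B\"urgisser, M.~Clausen and M.~A.~Shokrollahi, \emph{Algebraic Complexity Theory}, Springer, 1997.
\bibitem{CVZ} M.~Christandl, P.~Vrana and J.~Zuiddam, \emph{Universal points in the asymptotic spectrum of tensors}, J. Amer. Math. Soc. \textbf{36} (2023), 31--79.
\bibitem{CGLVW} A.~Conner, F.~Gesmundo, J.~M.~Landsberg, E.~Ventura and Y.~Wang, \emph{Towards a geometric approach to Strassen's asymptotic rank conjecture}, Collect. Math. \textbf{72} (2021), 63--86.
\bibitem{Der} H.~Derksen, \emph{The $G$-stable rank for tensors and the cap set problem}, Algebra Number Theory \textbf{16} (2022), 1071--1097.
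\bibitem{EG} J.~S.~Ellenberg and D.~Gijswijt, \emph{On large subsets of $\mathbb F_q^n$ with no three-term arithmetic progression}, Ann. of Math. \textbf{185} (2017), 339--343.
\bibitem{Kac} V.~G.~Kac, \emph{Infinite Dimensional Lie Algebras}, third edition, Cambridge University Press, 1990.
\bibitem{KM} P.~Kaski and M.~Micha{\l}ek, \emph{A universal sequence of tensors for the asymptotic rank conjecture}, ITCS 2025.
\bibitem{Nur} A.~G.~Nurmiev, \emph{Orbits and invariants of cubic matrices of order three}, Sb. Math. \textbf{191} (2000), 717--724.
\bibitem{OAI} OpenAI, \emph{An upper bound of $9/4$ for the matrix multiplication exponent}, preprint, October 2026.
\bibitem{Pratt} K.~Pratt, \emph{A stronger connection between the asymptotic rank conjecture and the set cover conjecture}, STOC 2024.
\bibitem{SDW} K.~Sakabe, M.~L.~Do\u{g}an and M.~Walter, \emph{Strassen's support functionals coincide with the quantum functionals}, arXiv:2601.21553.
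\bibitem{Str88} V.~Strassen, \emph{The asymptotic spectrum of tensors}, J. Reine Angew. Math. \textbf{384} (1988), 102--152.
\bibitem{Str91} V.~Strassen, \emph{Degeneration and complexity of bilinear maps: some asymptotic spectra}, J. Reine Angew. Math. \textbf{413} (1991), 127--180.
\bibitem{Str94} V.~Strassen, \emph{Algebra and complexity}, First European Congress of Mathematics, Vol.~II, Birkh\"auser, 1994, 429--446.
\bibitem{Vin} E.~B.~Vinberg, \emph{The Weyl group of a graded Lie algebra}, Math. USSR-Izv. \textbf{10} (1976), 463--495.
\bibitem{VZ} P.~Vrana and J.~Zuiddam, \emph{The asymptotic spectrum of tensors is connected}, arXiv:2611.34664.
\end{thebibliography}

\end{document}
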